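\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\ua}{\underline\alpha}
\newcommand{\oX}{\overline\Xi}
\newcommand{\uX}{\underline\Xi}

\title{Exponential growth BSDE driven by a marked point process\\ under sharp exponential moments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study backward stochastic differential equations (BSDEs) driven by a marked point process (MPP) whose generator grows exponentially in the jump variable. Gu, Lin and Xu proved well-posedness for convex or concave generators and terminal values with exponential moments of every order. We show that two moments suffice: one of any order above the critical one for the positive part, and one of arbitrarily small order for the negative part. We also relax convexity to a secant condition and remove their linear bound on the generator. The compensator may be unbounded if the Lipschitz coefficient in $y$ has a bounded integral against it. The key step is an iteration of the $\theta$-method. The same improvements hold for mean-reflected BSDEs, where the loss function no longer needs to be bi-Lipschitz. Counterexamples show that neither moment condition can be lowered. A further example answers in the negative a question of Delbaen, Hu and Richou on Brownian quadratic BSDEs.
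\end{abstract}

\textbf{MSC2020-classification:} 60G55; 60H10.

\tableofcontents

\section{Introduction}

The theory of nonlinear BSDEs began with the Lipschitz case, solved by Pardoux and Peng \cite{PP}. Kobylanski \cite{Ko} treated quadratic generators with bounded terminal values. For unbounded terminal values, Briand and Hu obtained existence in \cite{BH06}. In \cite{BH08} they obtained uniqueness for convex generators by the $\theta$-method, which requires exponential moments of every order. Fan, Hu and Tang \cite{FHT20} carried that method over to an extended convexity condition. Using convex duality instead, Delbaen, Hu and Richou \cite{DHR11} needed only one moment above the critical order, and Wang, Zhang and Fan \cite{WZF} extended this to certain perturbations of convex generators. At the critical order, uniqueness was proved for strongly convex generators in \cite{DHR15}. That paper asks whether convexity alone is enough, and the question reappears as \cite[Problem 5.4]{FHT23}.

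Less is known in the presence of jumps. Lipschitz equations go back to Tang and Li \cite{TL} and to Barles, Buckdahn and Pardoux \cite{BBP}. Generators of exponential growth with bounded terminal values were studied by Becherer \cite{Be}, Morlais \cite{Mo}, Kazi-Tani, Possama\"i and Zhou \cite{KPZ}, Fujii and Takahashi \cite{FT} and, in a mean-field setting, Jiang, Li and Shen \cite{JLS}. For unbounded terminal values, El Karoui, Matoussi and Ngoupeyou \cite{EMN} proved existence by extending the semimartingale approach of Barrieu and El Karoui \cite{BE}; see also \cite{MS}. Kaaka\"i, Matoussi and Tamtalini \cite{KMT} proved uniqueness for a special class of generators arising in robust utility maximization.

We consider the equation
\begin{equation}\label{BSDE}
Y_t=\xi+\int_t^T f(s,Y_s,U_s)\,dA_s-\int_t^T\!\!\int_E U_s(e)\,q(ds\,de),\qquad 0\le t\le T,
\end{equation}
where $q$ is the compensated measure of an MPP and $A$ is the compensator of its counting process. Its Lipschitz theory is due to Confortola and Fuhrman \cite{CF} and to Confortola, Fuhrman and Jacod \cite{CFJ}. The closest work to ours is that of Gu, Lin and Xu \cite[Theorem 3.12]{GLX}. They proved that \eqref{BSDE} is well posed if $A_T$ is bounded, $f$ has exponential growth and is convex or concave in $u$, $f$ satisfies a one-sided linear bound, and the data have exponential moments of every order. We know of no uniqueness theorem for general generators of this kind that assumes fewer moments.

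Our main result, Theorem \ref{main}, contains theirs. To describe it, suppose that $f$ does not depend on $y$, that $f(t,0)=0$, and that
$f(t,u)\le\lambda^{-1}\int_E(e^{\lambda u}-1-\lambda u)\,d\phi_t$, where $\phi_t$ is the conditional law of the mark. Then \eqref{BSDE} is well posed as soon as
\begin{equation}\label{moments}
\E\big[e^{\gamma\xi^+}+e^{\varepsilon\xi^-}\big]<\infty\qquad\text{for some }\gamma>\lambda\text{ and some }\varepsilon>0 .
\end{equation}
No linear bound on $f$ and no bound on $A_T$ is needed. Convexity is replaced by a jump version of the extended convexity of \cite{FHT20}, which is stable under infima and suprema. Existence holds even for $\gamma=\lambda$.

Condition \eqref{moments} is sharp on both sides. For every nondecreasing $\psi$ with $\psi(x)=o(x)$, uniqueness can fail if $e^{\gamma\xi^+}$ is replaced by $e^{\lambda\xi^++\psi(\xi^+)}$, and it can fail if $e^{\varepsilon\xi^-}$ is replaced by $e^{\psi(\xi^-)}$. This happens already for a Poisson process and a deterministic convex generator (Theorem \ref{counter}). The same mechanism gives a short negative answer to the Brownian question of \cite{DHR15} (Proposition \ref{brownian}).

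The moment conditions are modelled on those of \cite{DHR11}, but our proof uses no duality. The $\theta$-method estimates $(Y-\theta Y')/(1-\theta)$ for two solutions $Y$ and $Y'$. It needs all moments in order to know beforehand that the exponential of this process is integrable. We observe that the estimate obtained for one value of $\theta$ supplies the integrability needed for a larger value, with a fixed multiplicative gain in $1/(1-\theta)$. The estimate can therefore be iterated. We have not found this iteration in the literature.

We also treat the mean-reflected version of \eqref{BSDE}. Mean reflection was introduced by Briand, Elie and Hu \cite{BEH}, and quadratic generators were considered in \cite{HHLLW,HMW}. For an MPP, \cite[Theorem 4.2]{GLX} requires the hypotheses listed above and a bi-Lipschitz loss function. Theorem \ref{reflected} requires only the weaker hypotheses of our main theorem, the same kind of uniform continuity in time as in \cite{GLX}, and no Lipschitz bound on the loss. We do not treat equations driven jointly by an MPP and a Brownian motion.

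Section \ref{s2} fixes the notation and the assumptions. Section \ref{s3} proves the well-posedness of \eqref{BSDE}, Section \ref{s4} deals with mean reflection, and Section \ref{s5} contains the counterexamples. Two auxiliary lemmas are proved in the appendices.

\section{Preliminaries}\label{s2}

Let $E$ be a Borel space and let $(T_n,\zeta_n)_{n\ge1}$ be a nonexplosive MPP with marks in $E$, defined on a complete probability space. Thus the times $T_n\in(0,\infty]$ increase strictly as long as they are finite, and $T_n\to\infty$. Let $p=\sum_{T_n<\infty}\delta_{(T_n,\zeta_n)}$ and $N_t=p((0,t]\times E)$, and let $(\mathcal F_t)$ be the completed filtration generated by $p$. The compensator of $p$ has the form $\nu(dt\,de)=\phi_t(de)\,dA_t$, where $\phi$ is a predictable probability kernel. We set $q=p-\nu$ and fix $T<\infty$ and an $\mathcal F_T$-measurable real random variable $\xi$.

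A \emph{field} is a predictable function of $(\omega,t,e)$. We write $H\star p_t=\int_0^t\int_EH\,dp$, and similarly for $\nu$ and $q$. We also write $\phi_t(u)=\int_Eu\,d\phi_t$, $\E_t=\E[\,\cdot\,|\mathcal F_t]$, $Y_*=\sup_{t\le T}|Y_t|$ and $Y^\pm_*=\sup_{t\le T}Y^\pm_t$. The expressions ``$p$-a.e.'', ``$\nu$-a.e.'' and ``$dA$-a.e.'' include ``almost surely''.

We use the martingale representation theorem \cite{Ja}: every martingale has the form $M_0+H\star q$ for a field $H$ with $|H|\star\nu_T<\infty$. We also use the following two facts.

\begin{lemma}\label{jumps}
Let $H$ be a field, possibly taking infinite values.

(i) $H=0$ $p$-a.e. if and only if $H=0$ $\nu$-a.e.

(ii) If $H_{T_n}(\zeta_n)1_{\{T_n\le T\}}$ is integrable for every $n$, then $|H|\star\nu_T<\infty$ a.s., and $H\star q$ stopped at any $T_n$ is a martingale on $[0,T]$.
\end{lemma}
\begin{proof}
Use $\E[|H|\star\nu_\tau]=\E[|H|\star p_\tau]$ with $\tau=T$ and with $\tau=T_n\wedge T$, and recall that $T_n\to\infty$.
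\end{proof}

In particular $A_T<\infty$ a.s. Fix $\lambda>0$. We need the following spaces.
\begin{itemize}
\item $S^\infty$ is the space of bounded c\`adl\`ag adapted processes.
\item $\mathcal E$ is the set of c\`adl\`ag adapted $Y$ with $\E[e^{rY_*}]<\infty$ for all $r>0$.
\item $H^{2,r}_\nu$ is the space of fields $U$ with $\E[(U^2\star\nu_T)^{r/2}]<\infty$.
\item $\mathcal A_D$ is the set of deterministic nondecreasing c\`adl\`ag functions vanishing at $0$.
\item $\mathcal U_t=\mathcal U_t(\omega)$ is the convex set of $u\in L^2(\phi_t)$ with $\phi_t(e^{\lambda u})<\infty$.
\end{itemize}
For $\kappa>0$ put $j_\kappa(t,u)=\phi_t(e^{\kappa u}-1-\kappa u)\in[0,\infty]$. A generator is a family of maps $f(\omega,t,\cdot,\cdot):\R\times\mathcal U_t\to\R$.

\begin{definition}
Let $Y$ be c\`adl\`ag and adapted, $U$ a field and $F$ a progressive process. The pair $(Y,U)$ \emph{has driver} $F$ if $\int_0^T|F_t|\,dA_t+|U|\star\nu_T<\infty$ and
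$Y_t=Y_0-\int_0^tF_s\,dA_s+U\star q_t$ for all $t$, a.s. It \emph{solves} BSDE$(\xi,f)$ if $U_t\in\mathcal U_t$ for all $t$, $Y_T=\xi$, and it has driver $f(t,Y_t,U_t)$.
\end{definition}

Our assumptions are the following.

\medskip
\noindent\textbf{(H1)} The process $A$ is continuous.

\medskip
\noindent\textbf{(H2)} For every field $U$ with $U_t\in\mathcal U_t$ for all $t$, the map $(\omega,t,y)\mapsto f(\omega,t,y,U_t(\omega))$ is $\mathrm{Prog}\otimes\mathcal B(\R)$-measurable.

\medskip
\noindent\textbf{(H3)} There are a constant $\mu>0$ and nonnegative progressive processes $\alpha,\ua,\beta$ such that the following hold for all $(\omega,t)$, all $y,y'\in\R$ and all $u,u'\in\mathcal U_t$.

\smallskip
\textbf{(a) (Continuity condition)} If $u_n\to u$ $\phi_t$-a.e. and $\phi_t\big(\sup_n(u_n^2+e^{\lambda u_n})\big)<\infty$, then $f(t,y,u_n)\to f(t,y,u)$.

\smallskip
\textbf{(b) (Lipschitz condition in $y$)} $|f(t,y,u)-f(t,y',u)|\le\beta_t|y-y'|$, and $B_t:=\int_0^t\beta_s\,dA_s$ satisfies $\|B_T\|_\infty<\infty$.

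\smallskip
\textbf{(c) (Exponential growth condition)}
\[
-\ua_t-\beta_t|y|-\tfrac1\mu j_\mu(t,-u)\le f(t,y,u)\le\alpha_t+\beta_t|y|+\tfrac1\lambda j_\lambda(t,u).
\]

\textbf{(d) (Integrability condition)} $\E[e^{\lambda\oX}+e^{\mu\uX}]<\infty$, where
\[
\oX=e^{B_T}\xi^++\int_0^Te^{B_t}\alpha_t\,dA_t,\qquad \uX=e^{B_T}\xi^-+\int_0^Te^{B_t}\ua_t\,dA_t .
\]

\textbf{(e) (Secant condition)} For every $s\ge1$,
\[
sf(t,y,u)-(s-1)f(t,y,u')\le\alpha_t+\beta_t|y|+\tfrac1\lambda j_\lambda\big(t,su-(s-1)u'\big).
\]

Under (H1), a pair $(Y,U)$ with driver $F$ has paths of finite variation, and $Y$ jumps only at the times $T_n$. As in \cite{CFJ}, the equation splits into
\begin{equation}\label{path}
\Delta Y_{T_n}=U_{T_n}(\zeta_n),\qquad dY_t=-\big(F_t+\phi_t(U_t)\big)\,dA_t\quad\text{between jumps}.
\end{equation}
By Lemma \ref{jumps}(i), $Y$ determines $U$ $\nu$-a.e.

\begin{remark}\label{secant}
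Condition (e) says that the secants of $f$, prolonged beyond their endpoints, stay below the upper bound in (c). With $s=1/(1-\theta)$ it is a jump analogue of \cite[(H4)]{FHT20}.

(i) If $f$ is convex in $u$ and satisfies the upper bound in (c), then it satisfies (e). Indeed, let $v=su-(s-1)u'$. Either $j_\lambda(t,v)=\infty$, or $v\in\mathcal U_t$ and $u=s^{-1}v+(1-s^{-1})u'$.

(ii) If the generators $f_i$ satisfy (e) with the same coefficients, then so do $\sup_if_i$ and $\inf_if_i$, provided they are finite. In both cases the left side of (e) is at most $\sup_i[sf_i(t,y,u)-(s-1)f_i(t,y,u')]$. Thus (e) covers nonconvex generators such as $j_1\wedge(1+\frac12j_1)$, with $\lambda=\alpha=1$. It also covers finite-valued Isaacs Hamiltonians $\inf_a\sup_b\{\phi_t((r^{a,b}-1)u)-c^{a,b}\}$, where each $r^{a,b}\ge0$ is a bounded function and $c^{a,b}\ge\lambda^{-1}\phi_t(r^{a,b}\log r^{a,b}-r^{a,b}+1)-\alpha_t$.

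(iii) Conditions (b) and (e) imply (c) for \emph{every} $\mu>0$, with
$\ua_t=\frac\lambda\mu\alpha_t+(1+\frac\lambda\mu)f(t,0,0)^-$.
For the upper bound take $s=1$. For the lower bound take $y=0$, $u=0$ and $s=1+\mu/\lambda$, and then use (b).
\end{remark}

For a c\`adl\`ag adapted process $Y$ put $\Gamma^Y=\sup_{t\le T}\big(Y_t^++\int_0^t\alpha_s\,dA_s\big)$. Uniqueness will hold in the class
\[
\mathcal D=\Big\{Y:\ \E\big[e^{\gamma\Gamma^Y}+e^{\varepsilon Y^-_*}\big]<\infty\ \text{ for some }\gamma>\lambda\text{ and some }\varepsilon>0\Big\}.
\]

\section{Exponential growth BSDE}\label{s3}

Assumption (H1) is in force throughout this section.

\subsection{Lipschitz BSDE}

We start from a Lipschitz result in the supremum norm. Let $\|\cdot\|_{t,\infty}$ denote the norm of $L^\infty(\phi_t)$.

\begin{thm}\label{lip}
Let $g$ be a generator satisfying (H2). Suppose that, for some progressive $\vartheta\ge0$ and all bounded $u,u'$,
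\[
|g(t,y,u)-g(t,y',u')|\le\vartheta_t\big(|y-y'|+\|u-u'\|_{t,\infty}\big).
\]
If $\xi$ and $\int_0^T(\vartheta_t+|g(t,0,0)|)\,dA_t$ are bounded, then BSDE$(\xi,g)$ has a solution with $Y$ and $U$ bounded.
\end{thm}
\begin{proof}
Let $C_t=\int_0^t\vartheta_s\,dA_s$. Pairs formed by a process $y\in S^\infty$ and a $\nu$-essentially bounded field $u$ make up a Banach space for the norm
\[
\|(y,u)\|=\max\big\{\|(e^{6C}y)_*\|_\infty,\ \tfrac12\|e^{6C}u\|_{L^\infty(\mathbb P\otimes\nu)}\big\}.
\]
Given such a pair, set $Y_t=\E_t[\xi+\int_t^Tg(s,y_s,u_s)\,dA_s]$, and let $U$ represent the martingale part of $Y$. Then $Y$ is bounded, and so is $U$, by \eqref{path} and Lemma \ref{jumps}(i).

Take two inputs at distance $m$. The corresponding drivers differ by at most $3m\vartheta e^{-6C}$, $dA$-a.e. Hence the outputs satisfy
\[
|\delta Y_t|\le3m\,\E_t\int_t^Te^{-6C_s}\,dC_s\le\tfrac m2e^{-6C_t}.
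\]
Since $C$ is continuous, \eqref{path} gives $|\delta U|\le me^{-6C}$ $p$-a.e., hence $\nu$-a.e. So $(y,u)\mapsto(Y,U)$ is a contraction, and its fixed point is a solution.
\end{proof}

\subsection{A priori estimates for exponential growth BSDEs}

The next lemma is a form, on a stochastic interval, of the exponential estimate used in \cite{BH06,BE,EMN,GLX}. It is proved in Appendix \ref{appA}.

\begin{lemma}\label{sub}
Let $\beta$ and $B$ be as in (H3)(b), let $\sigma\le\tau\le T$ be stopping times, and let $\kappa>0$. Let $a\ge0$ be progressive with $\int_0^Ta_t\,dA_t<\infty$. Suppose that $(V,W)$ has driver $F$ and that
\[
F_t\le a_t+\beta_tV_t+\tfrac1\kappa j_\kappa(t,W_t)\qquad dA\text{-a.e. on }\{\sigma<t\le\tau,\ V_t>0\}.
\]
For $t\in[\sigma,\tau]$ put $b_t=B_t-B_\sigma$ and
\[
X_t=\exp\Big\{\kappa e^{b_t}V_t^++\kappa\int_\sigma^te^{b_r}a_r\,dA_r\Big\}.
\]
If $\sup_{[\sigma,\tau]}X$ is integrable, then a.s. $X_t\le\E_t[X_\tau]$ for all $t\in[\sigma,\tau]$.
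\end{lemma}

\begin{corollary}\label{apriori}
Suppose that $B_T$ is bounded and that (H3)(d) holds. Let $(Y,U)$ solve BSDE$(\tilde\xi,\tilde f)$ with $Y\in S^\infty$, where $\tilde f$ satisfies (H3)(c) and $\tilde\xi^\pm\le\xi^\pm$. Then, a.s. for all $t$,
\begin{equation}\label{bounds}
\exp\Big\{\lambda Y_t^++\lambda\int_0^t\alpha_s\,dA_s\Big\}\le\overline M_t:=\E_t\big[e^{\lambda\oX}\big],\qquad e^{\mu Y_t^-}\le\underline M_t:=\E_t\big[e^{\mu\uX}\big].
\end{equation}
\end{corollary}
\begin{proof}
Apply Lemma \ref{sub} on $[0,T]$ to $(Y,U)$ with $(\kappa,a)=(\lambda,\alpha)$, and to $(-Y,-U)$ with $(\kappa,a)=(\mu,\ua)$. Since $Y$ and $B$ are bounded, $X_*$ is at most a constant times $e^{\lambda\oX}$ in the first case and $e^{\mu\uX}$ in the second.
\end{proof}

\subsection{Comparison theorem under two exponential moments}

\begin{thm}\label{comparison}
Let $f$ satisfy (H3)(b) and (H3)(e), and let $\sigma\le\tau\le T$ be stopping times. Let $(Y,U)$ and $(Y',U')$ have drivers $F$ and $F'$, with $U_t,U'_t\in\mathcal U_t$. Suppose that $Y_\tau\le Y'_\tau$ and that
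\[
F_t\le f(t,Y_t,U_t),\qquad F'_t\ge f(t,Y'_t,U'_t)\qquad dA\text{-a.e. on }(\sigma,\tau].
\]
If $\E[e^{\gamma\Gamma^Y}+e^{\varepsilon(Y')^-_*}]<\infty$ for some $\gamma>\lambda$ and $\varepsilon>0$, then $Y\le Y'$ on $[\sigma,\tau]$ a.s.
\end{thm}

\begin{proof}
Write $\Gamma=\Gamma^Y$ and $\Lambda=(Y')^-_*$.

\textbf{Step 1: Choice of constants.} By H\"older's inequality, $e^{\gamma_1\Gamma+\varepsilon_1\Lambda}$ is integrable whenever $0\le\gamma_1<\gamma$ and $\varepsilon_1\le\varepsilon(1-\gamma_1/\gamma)$. As $\gamma>\lambda$, we can fix $h>0$ and $r>1$ such that
\[
\eta:=\exp\big\{\lambda e^h\big(\Gamma+2h(\Gamma+\Lambda)\big)\big\}\in L^r .
\]
Let $M_t=\E_t[\eta]$. Doob's inequality gives $M_*\in L^r$. By H\"older's inequality again, we can fix $\delta>0$ such that
\begin{equation}\label{gain}
\E\big[M_*^{1+\delta}\exp\{\delta\lambda e^h\Lambda\}\big]<\infty .
\end{equation}
The stopping times $\tau_i=\inf\{t\ge\sigma:B_t-B_\sigma\ge ih\}\wedge\tau$ equal $\tau$ once $ih>\|B_T\|_\infty$. By backward induction over the intervals $[\tau_{i-1},\tau_i]$, it is enough to treat the case $B_\tau-B_\sigma\le h$. We assume this from now on.

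\textbf{Step 2: The $\theta$-difference.} For $s=1/(1-\theta)\ge1$ put
\[
V^s=Y'+s(Y-Y'),\qquad W^s=U'+s(U-U').
\]
The pair $(V^s,W^s)$ has driver $F^s=sF-(s-1)F'$. By (b), (e) and the identity $V^s-Y=(s-1)(Y-Y')$, on $(\sigma,\tau]$ we have
\begin{align*}
F^s_t&\le sf(t,Y_t,U_t)-(s-1)f(t,Y_t,U'_t)+(s-1)\beta_t|Y_t-Y'_t|\\
&\le\alpha_t+\beta_t|Y_t|+\beta_t|V^s_t-Y_t|+\tfrac1\lambda j_\lambda(t,W^s_t).
\end{align*}
Suppose that $V^s_t>0$. Then $|V^s_t-Y_t|\le V^s_t+|Y_t|$. Moreover $|Y_t|\le Y_t^++(Y'_t)^-$, because $Y_t<0<V^s_t$ forces $Y'_t<Y_t$. Hence $(V^s,W^s)$ satisfies the driver inequality of Lemma \ref{sub} with $\kappa=\lambda$ and
\[
a_t=\alpha_t+2\beta_t\big(Y_t^++(Y'_t)^-\big).
\]
This process does not depend on $s$. Let $X^s$ be the corresponding process $X$ of that lemma. Since $V^1=Y$ and $b\le h$, we have $X^1\le\eta$ on $[\sigma,\tau]$. Since $V^s_\tau\le Y_\tau$, we also have $X^s_\tau\le X^1_\tau\le\eta$ for all $s\ge1$.

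\textbf{Step 3: Iteration.} Suppose that $\sup_{[\sigma,\tau]}X^s$ is integrable for some $s\ge1$. Lemma \ref{sub} then gives
\begin{equation}\label{iter}
X^s\le M\quad\text{on }[\sigma,\tau].
\end{equation}
Now $V^{(1+\delta)s}=(1+\delta)V^s-\delta Y'$, so $(V^{(1+\delta)s})^+\le(1+\delta)(V^s)^++\delta\Lambda$. Therefore, on $[\sigma,\tau]$,
\[
X^{(1+\delta)s}\le(X^s)^{1+\delta}\exp\{\delta\lambda e^h\Lambda\}\le M_*^{1+\delta}\exp\{\delta\lambda e^h\Lambda\}.
\]
The right side is integrable by \eqref{gain}. So integrability passes from $s$ to $(1+\delta)s$, with $\delta$ independent of $s$.

Starting from $s=1$, we obtain \eqref{iter} for $s=(1+\delta)^n$ and all $n\ge0$. In particular, almost surely,
\[
Y'_t+(1+\delta)^n(Y_t-Y'_t)\le\lambda^{-1}\log M_*\qquad\text{for all }t\in[\sigma,\tau]\text{ and }n\ge0 .
\]
Letting $n\to\infty$ gives $Y_t\le Y'_t$.
\end{proof}

\begin{corollary}[Uniqueness]\label{unique}
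Under (H3)(b) and (H3)(e), BSDE$(\xi,f)$ has at most one solution with $Y\in\mathcal D$.
\end{corollary}

\subsection{Existence with bounded data}

The secant condition makes $f$ locally Lipschitz in the supremum norm. A Brownian counterpart of this fact appears in \cite[Section 3]{WZF}. It allows us to do without inf-convolutions, and hence without a linear bound on $f$.

\begin{thm}\label{bounded}
Let $f$ satisfy (H2) and (H3)(b), (c), (e), and let $\xi$ be bounded. Suppose that there is a stopping time $\rho\le T$ such that $f(t,\cdot,\cdot)=0$ for $t>\rho$ and $\int_0^\rho(1+\alpha_t+\ua_t)\,dA_t$ is bounded. Then BSDE$(\xi,f)$ has a solution with $Y\in S^\infty$.
\end{thm}
\begin{proof}
We may replace $\alpha$ and $\ua$ by $\alpha1_{[0,\rho]}$ and $\ua1_{[0,\rho]}$. Then $\oX$ and $\uX$ are bounded by a constant $K\ge1$.

Let $|y|\le K$, and let $u,u'$ be bounded by $2K$ with $d=\|u-u'\|_{t,\infty}>0$. Take $s=4K/d\ge1$. The function $su-(s-1)u'=u'+s(u-u')$ is bounded by $6K$, $\phi_t$-a.e. By (e) and the lower bound in (c),
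\begin{align*}
f(t,y,u)-f(t,y,u')&=s^{-1}\big[sf(t,y,u)-(s-1)f(t,y,u')-f(t,y,u')\big]\\
&\le\frac d{4K}\big(\alpha_t+\ua_t+2K\beta_t+C\big),
\end{align*}
where $C$ depends only on $K$, $\lambda$ and $\mu$.

Let $\Pi_K$ be the projection of $\R$ onto $[-K,K]$, and put $g(t,y,u)=f(t,\Pi_Ky,\Pi_{2K}u)$. By the last estimate, Theorem \ref{lip} applies to $g$ with $\vartheta$ a constant multiple of $(1+\alpha+\ua+\beta)1_{[0,\rho]}$. It yields a bounded solution $(Y,U)$ of BSDE$(\xi,g)$.

The function $e^x-1-x$ decreases on $(-\infty,0]$ and increases on $[0,\infty)$, so $g$ still satisfies (c). Corollary \ref{apriori} gives $|Y|\le K$. Then $|U|\le2K$ $\nu$-a.e., by \eqref{path} and Lemma \ref{jumps}(i). The projections are thus inactive, and $(Y,U)$ solves BSDE$(\xi,f)$.
\end{proof}

\subsection{Existence with an unbounded terminal}

We can now state the main theorem.

\begin{thm}\label{main}
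Assume (H1)--(H3).

(i) BSDE$(\xi,f)$ has a solution $(Y,U)$ satisfying \eqref{bounds}.

(ii) If $\E[e^{\gamma\oX}]<\infty$ for some $\gamma>\lambda$, then $Y\in\mathcal D$, and $(Y,U)$ is the only solution with first component in $\mathcal D$.

(iii) In the situation of (ii), if $A_T$ is bounded, then $U\in H^{2,r}_\nu$ for all $r\ge1$. If $\oX$ and $\uX$ have exponential moments of every order, then $Y\in\mathcal E$.
\end{thm}

The passage to the limit is done path by path, by means of the following lemma.

\begin{lemma}\label{stability}
Assume (H3)(d), and let $g$ satisfy (H2) and (H3)(a)--(c). Let $(Y^m,U^m)$ solve BSDE$(\xi^m,g^m)$ and satisfy \eqref{bounds}, with $Y^m$ monotone in $m$. Suppose that, for almost every $\omega$, we have $\xi^m(\omega)=\tilde\xi(\omega)$ and $g^m(\omega,\cdot)=g(\omega,\cdot)$ for all large $m$. Then $Y=\lim_mY^m$ is the first component of a solution of BSDE$(\tilde\xi,g)$, and it satisfies \eqref{bounds}.
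\end{lemma}
\begin{proof}
By \eqref{bounds}, $R=\sup_mY^m_*$ is finite a.s. For $T_n\le T$, the sequences $Y^m_{T_n}$ and $Y^m_{T_n-}$ are monotone and bounded, so their difference $U^m_{T_n}(\zeta_n)$ converges. The set on which $(U^m)$ fails to converge in $\R$ is predictable and $p$-null, hence $\nu$-null. Let $U$ be the limit, extended by $0$ on this set.

Define the field
\[
\Psi_t(e)=\sup_m\Big(e^{\lambda(Y^m_{t-}+U^m_t(e))}+e^{-\mu(Y^m_{t-}+U^m_t(e))}\Big).
\]
By \eqref{path} and \eqref{bounds}, $\Psi_{T_n}(\zeta_n)\le\overline M_{T_n}+\underline M_{T_n}$ on $\{T_n\le T\}$. Lemma \ref{jumps}(ii) gives $\Psi\star\nu_T<\infty$ a.s. Also
\[
\sup_m\big(e^{\lambda U^m}+e^{-\mu U^m}\big)\le e^{(\lambda+\mu)R}\,\Psi .
\]
Consequently, $dA$-a.e., we have $U_t\in\mathcal U_t$ and the sequence $(U^m_t)$ is dominated as required in (H3)(a). We redefine $U_t=0$ on the predictable $dA$-null set where $U_t\notin\mathcal U_t$. This changes $U$ only on a set that is null for both $\nu$ and $p$.

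By (a), (b) and dominated convergence, $g(t,Y^m_t,U^m_t)\to g(t,Y_t,U_t)$ and $\phi_t(U^m_t)\to\phi_t(U_t)$, $dA$-a.e. By (c), there is an a.s. finite random variable $C$ such that
\[
|g(t,Y^m_t,U^m_t)|+\phi_t(|U^m_t|)\le\alpha_t+\ua_t+R\beta_t+C\phi_t(\Psi_t).
\]
The right side is a.s. $dA$-integrable. For almost every $\omega$, all large $m$ and all $t$,
\[
Y^m_t=\tilde\xi+\int_t^T\big[g(s,Y^m_s,U^m_s)+\phi_s(U^m_s)\big]\,dA_s-\sum_{t<T_n\le T}U^m_{T_n}(\zeta_n).
\]
The sum is finite, so we may let $m\to\infty$ by dominated convergence. The resulting identity shows that the adapted process $Y$ is c\`adl\`ag and that $(Y,U)$ is a solution. The bounds \eqref{bounds} pass to the limit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\textbf{Step 1: Existence.} We use the double truncation of \cite{BH06,BH08}. Let
\[
\rho_n=\inf\Big\{t:\int_0^t(1+\alpha_s+\ua_s)\,dA_s\ge n\Big\}\wedge T,\qquad\rho_\infty=T .
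\]
Almost surely, $\rho_n=T$ for all large $n$. For $n,k\in\mathbb N\cup\{\infty\}$ put
\[
\xi^{n,k}=\xi^+\wedge n-\xi^-\wedge k,\qquad f^{n,k}=f^+1_{\{t\le\rho_n\}}-f^-1_{\{t\le\rho_k\}} .
\]
At each $(\omega,t)$, the generator $f^{n,k}$ is one of $f$, $f\vee0$, $f\wedge0$ and $0$. By Remark \ref{secant}(ii) it satisfies (H3)(e). It clearly satisfies (H2) and (H3)(a)--(c) as well.

For finite $n$ and $k$, Theorem \ref{bounded} gives a solution $(Y^{n,k},U^{n,k})$ of BSDE$(\xi^{n,k},f^{n,k})$ with $Y^{n,k}\in S^\infty$. It satisfies \eqref{bounds} by Corollary \ref{apriori}. We apply Theorem \ref{comparison} to the generator $f^{n,k}$, with $\alpha$ replaced by $\alpha1_{[0,\rho_{n\vee k}]}$. All the variables in its moment condition are then bounded, and we get
\[
Y^{n,k+1}\le Y^{n,k}\le Y^{n+1,k}.
\]
By Lemma \ref{stability}, $Y^{\infty,k}=\lim_nY^{n,k}$ gives a solution of BSDE$(\xi^{\infty,k},f^{\infty,k})$ satisfying \eqref{bounds}. These processes decrease with $k$. A second use of Lemma \ref{stability} proves (i).

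\textbf{Step 2: Uniqueness.} By \eqref{bounds}, $e^{\lambda\Gamma^Y}\le\overline M_*$ and $e^{\mu Y^-_*}\le\underline M_*$. Under the hypothesis of (ii), Doob's inequality gives $\overline M_*\in L^{\gamma/\lambda}$. The weak maximal inequality gives $\E[\underline M_*^{1/2}]<\infty$. Hence $Y\in\mathcal D$, and Corollary \ref{unique} completes the proof of (ii).

\textbf{Step 3: Integrability.} Suppose that $A_T$ is bounded. The process $\exp\{N_t-(e-1)A_t\}$ is a positive local martingale, so $\E[e^{N_T}]<\infty$. Hence $U^2\star p_T\le4Y_*^2N_T$ has moments of every order. The Garsia--Neveu inequality for compensators \cite[Chapter VI]{DM} states that $\|U^2\star\nu_T\|_r\le r\|U^2\star p_T\|_r$ for $r\ge1$. This proves the first claim of (iii). The second follows from \eqref{bounds} and Doob's inequality.
\end{proof}

The following consequence is the result announced in \eqref{moments}.

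\begin{corollary}\label{cor}
Assume (H1), (H2) and (H3)(a), (b), (e). Suppose that $\int_0^T(\alpha_t+f(t,0,0)^-)\,dA_t$ has exponential moments of every order. If
\[
\E\big[\exp\{\gamma e^{B_T}\xi^+\}+\exp\{\varepsilon\xi^-\}\big]<\infty\qquad\text{for some }\gamma>\lambda,\ \varepsilon>0,
\]
then BSDE$(\xi,f)$ has exactly one solution with $Y\in\mathcal D$.
\end{corollary}
\begin{proof}
Use Remark \ref{secant}(iii) with $\mu=\frac\varepsilon2e^{-\|B_T\|_\infty}$. By H\"older's inequality, $e^{\mu\uX}$ is integrable, and so is $e^{\gamma'\oX}$ for every $\gamma'\in(\lambda,\gamma)$. Now apply Theorem \ref{main}.
\end{proof}

\begin{remark}\label{contains}
Theorem \ref{main} contains \cite[Theorem 3.12]{GLX}. In that paper $A_T$ is bounded, $\beta$ is constant, $\mu=\lambda$, $\ua=\alpha$, and $f$ is defined and continuous on all of $L^2(\phi_t)$. In the convex case, the restriction of $f$ to $\mathcal U_t$ satisfies (H2) and (H3), by Remark \ref{secant}(i), and $\mathcal E\subset\mathcal D$.

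If $Y\in\mathcal E$, then Lemma \ref{jumps}(ii) applies to $e^{r|U|}$ for all $r>0$. So the solutions considered in \cite{GLX} are solutions in our sense, and ours have the local martingale property required there. The concave case follows on replacing $(\xi,f)$ by $(-\xi,-f(t,-y,-u))$. The linear bound (H4) of \cite{GLX} is never used.

Our setting also includes the entropic generator $\lambda^{-1}j_\lambda$, which in general is not finite on all of $L^2(\phi_t)$. For this generator, $e^{\lambda Y}$ is a positive local martingale for every solution. Hence $\E[e^{\lambda\xi}]<\infty$ is necessary for existence, and the order $\lambda$ in Theorem \ref{main}(i) is optimal.
\end{remark}

\section{Mean-reflected BSDE}\label{s4}

We now look for $(Y,U,K)$, with $K\in\mathcal A_D$, such that
\begin{equation}\label{MR}
\left\{\begin{aligned}
&Y_t=\xi+\int_t^Tf(s,Y_s,U_s)\,dA_s-\int_t^T\!\!\int_EU_s(e)\,q(ds\,de)+K_T-K_t,\quad0\le t\le T,\\
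&\E[\ell(t,Y_t)]\ge0\ \text{ for all }t,\qquad\int_0^T\E[\ell(t,Y_{t-})]\,dK_t=0 .
\end{aligned}\right.
\end{equation}
Such a triple is called a deterministic flat solution. We make two further assumptions.

\medskip
\noindent\textbf{(H1$'$)} $\sup_{|t-s|\le\delta}\|B_t-B_s\|_\infty\to0$ as $\delta\to0$.

\medskip
\noindent\textbf{(H4)} The map $\ell:\Omega\times[0,T]\times\R\to\R$ is $\mathcal F_T$-measurable in $\omega$, continuous in $(t,y)$ and strictly increasing in $y$, and $|\ell(t,y)|\le C(1+|y|)$ for a constant $C$. Moreover $\E[\lim_{y\to\infty}\ell(t,y)]>0$ for all $t$, and $\E[\ell(T,\xi)]\ge0$.

\medskip
The last inequality is necessary for \eqref{MR} to have a solution. Condition (H1$'$) is void when $\beta=0$.

\begin{thm}\label{reflected}
Assume (H1)--(H4) and (H1$'$), and suppose that $\E[e^{\gamma\oX}]<\infty$ for some $\gamma>\lambda$. Then \eqref{MR} has exactly one deterministic flat solution with $Y\in\mathcal D$. The function $K$ is continuous, and the conclusions of Theorem \ref{main}(iii) hold for $(Y,U)$.
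\end{thm}

For integrable $\eta$ put $L_t(\eta)=\inf\{x\ge0:\E[\ell(t,x+\eta)]\ge0\}$. The monotonicity of $\ell$ alone gives
\begin{equation}\label{L}
|L_t(\eta)-L_t(\eta')|\le\|\eta-\eta'\|_\infty .
\end{equation}
The following representation is due to Briand, Elie and Hu \cite{BEH} in the Brownian case. Appendix \ref{appB} proves it under (H1) and (H4).

\begin{lemma}\label{skorokhod}
Let $(y,u)$ be a pair with some driver, with $y_T=\xi$ and $\E[y_*]<\infty$. There is exactly one $K\in\mathcal A_D$ for which $Y=y+K_T-K$ satisfies the second line of \eqref{MR}. It is continuous, and $K_T-K_t=\sup_{t\le s\le T}L_s(y_s)$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{reflected}]
\textbf{Step 1: Reduction to a deterministic fixed point.} For $k\in C[0,T]$ let $f^k(t,y,u)=f(t,y+k_t,u)$. This generator satisfies (H2) and (H3), with $\alpha$ and $\ua$ increased by $\beta\sup|k|$. Since $B_T$ is bounded, neither the moment conditions nor the class $\mathcal D$ is affected. By Theorem \ref{main}, BSDE$(\xi,f^k)$ has a unique solution $(y^k,u^k)$ with $y^k\in\mathcal D$. Define
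\[
\Phi(k)_t=\sup_{t\le s\le T}L_s(y^k_s).
\]
By Lemma \ref{skorokhod}, $\Phi$ maps $C[0,T]$ into itself. A fixed point $k$ gives the solution $(y^k+k,u^k,k_0-k)$ of \eqref{MR}.

Conversely, let $(Y,U,K)$ be a solution with $Y\in\mathcal D$, and put $k=K_T-K$. Lemma \ref{skorokhod}, applied to $y=Y-k$, shows that $k$ is continuous and that $k_t=\sup_{s\ge t}L_s(y_s)$. Uniqueness in $\mathcal D$ gives $y=y^k$, so $k=\Phi(k)$. It remains to show that $\Phi$ is a contraction.

\textbf{Step 2: Contraction.} By (H1$'$) there is a partition $0=t_0<\dots<t_n=T$ with $\exp\{B_{t_i}-B_{t_{i-1}}\}\le\frac54$ a.s. Let $I_i=[t_{i-1},t_i]$, and equip $C[0,T]$ with the norm $\|k\|=\max_i8^{i-n}\sup_{I_i}|k|$. Given $k$ and $k'$, put $m_i=8^{n-i}\|k-k'\|$, so that $|k-k'|\le m_i$ on $I_i$. We claim that
\begin{equation}\label{claim}
|y^k-y^{k'}|\le m_i/2\quad\text{on }I_i,\qquad i=n,\dots,1 .
\end{equation}
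We argue by backward induction. At time $t_i$ the difference is at most $m_i/16$: it vanishes if $i=n$, and otherwise it is at most $m_{i+1}/2$. For $t\in I_i$ let
\[
c_t=\tfrac{17}{16}\cdot\tfrac54\,m_i\exp\{-(B_t-B_{t_{i-1}})\}-m_i ,
\]
and keep $c$ constant before and after $I_i$. Then $c$ is adapted and $m_i/16\le c\le m_i/2$. On $I_i$ we have $dc_t=-\beta_t(c_t+m_i)\,dA_t$. So, on $I_i$, the pair $(y^{k'}+c,u^{k'})$ has driver
\[
f(t,y^{k'}_t+k'_t,u^{k'}_t)+\beta_t(c_t+m_i)\ \ge\ f^k(t,y^{k'}_t+c_t,u^{k'}_t).
\]
Theorem \ref{comparison} gives $y^k\le y^{k'}+c$ on $I_i$. Exchanging $k$ and $k'$ proves \eqref{claim}.

The numbers $m_i$ decrease with $i$. Hence \eqref{L} and \eqref{claim} give $|\Phi(k)-\Phi(k')|\le m_i/2$ on $I_i$, that is, $\|\Phi(k)-\Phi(k')\|\le\frac12\|k-k'\|$. Finally, Theorem \ref{main}(iii) applies to $(y^k,u^k)$, and $Y-y^k$ is bounded.
\end{proof}

\begin{remark}
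The proof uses only well-posedness and comparison for the generators $f^k$. It therefore also applies when $(-\xi,-f(t,-y,-u))$, rather than $(\xi,f)$, satisfies the assumptions on the data. The solution is then unique among those with $-Y\in\mathcal D$. So both the convex and the concave case of \cite[Theorem 4.2]{GLX} are recovered, without the bi-Lipschitz condition (H6) of that paper.
\end{remark}

\section{Counterexamples to uniqueness}\label{s5}

\subsection{Sharpness of the assumptions}

In this subsection $T=1$, $\lambda=1$ and $A_t=t$.

\begin{thm}\label{counter}
Let $\psi:[0,\infty)\to[0,\infty)$ be nondecreasing with $\psi(x)/x\to0$ as $x\to\infty$. For each of the properties (i)--(iii) below, there are a marked Poisson process with countably many marks, a deterministic generator $f=f(u)$ satisfying (H3)(a) and $0\le f\le j_1$, and a terminal value $\xi$, such that BSDE$(\xi,f)$ has two solutions $Y'\le Y$ with $Y_0-Y_0'=1$ and with that property.

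(i) $f$ is convex, $Y'\ge0$, and $\E[\exp\{Y_*+\psi(Y_*)\}]<\infty$.

(ii) $f$ is convex, $Y\le1$, and $\E[\exp\{\psi((Y')^-_*)\}]<\infty$.

(iii) $u\mapsto f(u)+\phi(u)$ is nondecreasing, and $Y,Y'\in\mathcal E$.
\end{thm}

Cases (i) and (ii) show that neither $\gamma>\lambda$ nor $\varepsilon>0$ can be relaxed in Corollary \ref{cor}. Case (iii) shows that the secant condition cannot be replaced by the growth condition together with the monotonicity in $u$ that underlies comparison theorems with jumps, even when all exponential moments are finite.

\begin{proof}
\textbf{Step 1: Parameters.} For $k\ge1$ let $h_k=2^{-k-2}$. We construct an increasing sequence with $d_1=1$, and write
\[
R_k=6d_k/h_k^2,\qquad w_k=d_{k+1}/d_k-1 .
\]
Given $d_k$, both $w_k$ and $R_{k+1}$ are affine in $d_{k+1}$ with positive slope. Since $\psi(x)=o(x)$, we can choose $d_{k+1}$ so large that
\begin{equation}\label{choice}
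w_k\ge h_k^{-2},\qquad w_k/2\ge\psi(R_{k+1}+1)+R_k+k .
\end{equation}
Let $a_k=R_k$ in case (i) and $a_k=0$ in cases (ii) and (iii). Put $\Delta_k=a_{k+1}-a_k\ge0$, and
\[
r_k=h_k^{-1}\log(1+1/w_k),\qquad\chi_k(s)=w_k(e^{r_ks}-1),\quad0\le s\le h_k .
\]
The function $\chi_k$ increases from $0$ to $1$. From $(1+w_k)^{-1}\le r_kh_k\le w_k^{-1}$ we get
\begin{equation}\label{chi}
r_k\le h_k,\qquad\frac1{2h_k}\le r_kw_k\le\dot\chi_k=r_k(\chi_k+w_k)\le\frac2{h_k}.
\end{equation}
Finally, let $\pi_k=r_ke^{-\Delta_k-w_k/2}$ in cases (i) and (ii), and $\pi_k=r_ke^{-kR_{k+1}}$ in case (iii). In all cases $\pi_k\le r_k$ and $\pi_k\Delta_k\le1$.

\textbf{Step 2: The generator.} The marks are $0$ and $c_k,l_k$ for $k\ge1$. Their law is given by $\phi(\{c_k\})=\pi_k$ and $\phi(\{l_k\})=h_k$, with the remaining mass at $0$. Define
\begin{gather*}
G_k(u)=r_k\big(u(c_k)-\Delta_k-w_k\big),\qquad P_k(u)=\pi_ku(c_k)+h_ku(l_k),\\
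Q_k(u)=\pi_k\big(e^{u(c_k)}-1\big)+h_k\big(e^{u(l_k)}-1\big),\qquad f=\sum_{k\ge1}\big[(G_k\vee P_k)\wedge Q_k-P_k\big].
\end{gather*}
The $k$th term lies between $0$ and $Q_k-P_k$. Hence $0\le f\le j_1$, and (H3)(a) holds by dominated convergence. The function
\[
f(u)+\phi(u)=\phi(\{0\})u(0)+\sum_k\big[(G_k\vee P_k)\wedge Q_k\big](u)
\]
is nondecreasing in $u$.

In cases (i) and (ii), the inequality $r_kx-\pi_ke^x\le r_k\log(r_k/\pi_k)-r_k$ and \eqref{chi} give
\[
G_k-Q_k\le-r_kw_k/2-r_k+\pi_k+h_k\le0 .
\]
So in these cases $f=\sum_k(G_k-P_k)^+$, which is convex.

\textbf{Step 3: Two solutions.} The processes evolve in stages, and stage $1$ starts at $\sigma_1=0$. During stage $k$, started at time $\sigma_k$, set
\[
Y_t=a_k+\chi_k(t-\sigma_k),\qquad Y'_t=a_k-d_k+(1+d_k)\chi_k(t-\sigma_k).
\]
The stage ends at the first point with mark $c_k$ or $l_k$ in $(\sigma_k,\sigma_k+h_k]$, or at $\sigma_k+h_k$ if there is no such point. There are three possibilities.
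\begin{itemize}
\item The mark is $c_k$. Then stage $k+1$ starts, and $(Y,Y')$ jumps to $(a_{k+1},a_{k+1}-d_{k+1})$.
\item The mark is $l_k$. Then both processes jump to $a_k-R_k$ and stay there.
\item There is no such point. Then both have reached $a_k+1$, and they stay there.
\end{itemize}
The process has finitely many points, so there is a last stage $k^*$. It ends by time $\sum_kh_k=1/4$. Thus $Y_1=Y'_1=:\xi$, $Y'\le Y$ and $Y_0-Y'_0=1$.

Let $U$ and $U'$ be the fields giving the jump sizes prescribed above. During stage $k$ they vanish off $\{c_k,l_k\}$, and after stage $k^*$ they vanish identically. During stage $k$, since $d_{k+1}-d_k=d_kw_k$,
\[
U_t(c_k)=\Delta_k-\chi_k,\qquad U'_t(c_k)=\Delta_k-d_kw_k-(1+d_k)\chi_k .
\]
Therefore
\begin{equation}\label{ode}
G_k(U_t)=-\dot\chi_k=-\dot Y_t,\qquad G_k(U'_t)=-(1+d_k)\dot\chi_k=-\dot Y'_t .
\end{equation}
Let $u$ be either $U_t$ or $U'_t$. Then $u(c_k)\le\Delta_k$ and $u(l_k)\le d_k-R_k$. By \eqref{chi} and \eqref{ode},
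\[
P_k(u)\le1+h_kd_k-\frac{6d_k}{h_k}\le-\frac{4d_k}{h_k}\le G_k(u)\le-\frac1{2h_k}\le-2h_k\le Q_k(u).
\]
For $i\ne k$ we have $P_i(u)=Q_i(u)=0$. Hence $f(u)+\phi(u)=G_k(u)$. Together with \eqref{ode} and $f(0)=0$, this is exactly \eqref{path}. So $(Y,U)$ and $(Y',U')$ both solve BSDE$(\xi,f)$.

\textbf{Step 4: Moments.} The event $\{k^*=k+1\}$ requires a point with mark $c_k$ in $[0,1]$, so its probability is at most $\pi_k$. On $\{k^*=k\}$, both processes take values in $[0,R_k+1]$ in case (i), and in $[-R_k,1]$ in the other cases. By \eqref{choice}, in case (i),
\[
\sum_k\pi_k\exp\{R_{k+1}+1+\psi(R_{k+1}+1)\}\le\sum_ke^{1-k}<\infty .
\]
In case (ii), $\sum_k\pi_ke^{\psi(R_{k+1})}\le\sum_ke^{-k}<\infty$. In case (iii), $\sum_k\pi_ke^{rR_{k+1}}<\infty$ for every $r>0$.
\end{proof}

\subsection{The critical case for Brownian BSDEs}

In the examples above, the generator is affine between the two solutions. The same device settles the question of \cite{DHR15} and \cite[Problem 5.4]{FHT23}; we use the sign convention of the latter. Let $W$ be a one-dimensional Brownian motion with its augmented filtration. Let $S=\{0,1,2,4,8,\dots\}$ and
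\[
g(z)=\max_{x\in S}\big(xz-\tfrac12x^2\big)=\tfrac12z^2-\tfrac12\operatorname{dist}(z,S)^2 .
\]
This function is convex, and $0\le g(z)\le z^2/2$.

\begin{prop}\label{brownian}
There is a terminal value $\xi\ge-1$ with $\E[e^\xi]=1$ such that
\[
Y_t=\xi+\int_t^1g(Z_s)\,ds-\int_t^1Z_s\,dW_s,\qquad0\le t\le1,
\]
has two distinct solutions for which $e^{|Y|}$ is of class (D).
\end{prop}
\begin{proof}
Let $x_t=2^k$ for $t\in[1-2^{-k},1-2^{-k-1})$, $k\ge0$. For $t<1$ put $I_t=\int_0^tx_s\,dW_s$ and $v_t=\int_0^tx_s^2\,ds$. Then $v_t\to\infty$ as $t\to1$. Let $\tau=\inf\{t:I_t=v_t-1\}$.

After a deterministic time change, $v_\tau$ is the time at which a Brownian motion with drift $-1$ first hits $-1$. It is finite a.s. and has density $(2\pi v^3)^{-1/2}\exp\{-(1-v)^2/(2v)\}$. Hence $\tau<1$ a.s. and $\E[e^{v_\tau/2}]=e$. Set $\xi=v_\tau/2-1$, and
\begin{align*}
Y_t&=I_{t\wedge\tau}-\tfrac12v_{t\wedge\tau},&Z_t&=x_t1_{\{t\le\tau\}},\\
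Y'_t&=\tfrac34I_{t\wedge\tau}-\tfrac14v_{t\wedge\tau}-\tfrac14,&Z'_t&=\tfrac34Z_t .
\end{align*}
For $x\in S$ we have $g(x)=x^2/2$ and $g(3x/4)=x^2/4$. Also $Y_1=Y'_1=\xi$ and $\int_0^1Z_s^2\,ds=v_\tau<\infty$. So both pairs are solutions, and $Y_0-Y'_0=1/4$.

Since $I\ge v-1$ up to time $\tau$, we have $-1\le Y'\le Y$. The positive local martingale $e^Y$ satisfies $\E[e^{Y_1}]=1=e^{Y_0}$, so it is a uniformly integrable martingale. Thus $e^{|Y|}$ and $e^{|Y'|}$ are of class (D).
\end{proof}

\appendix

\section{Proofs in Section \ref{s3}}\label{appA}

\begin{proof}[Proof of Lemma \ref{sub}]
For $t\in(\sigma,\tau]$ let $c_t=\kappa e^{b_t}\ge\kappa$ and
\[
H_t(e)=\exp\big\{c_t\big[(V_{t-}+W_t(e))^+-V_{t-}^+\big]\big\}-1 .
\]
Let $\tilde H=X_-H$ on $(\sigma,\tau]$ and $\tilde H=0$ elsewhere. By \eqref{path}, the jump of $X$ at a time $T_n\in(\sigma,\tau]$ is $\tilde H_{T_n}(\zeta_n)$. Its absolute value is at most $\sup_{[\sigma,\tau]}X$. By Lemma \ref{jumps}(ii), $\tilde H\star q$ is well defined, and it is a martingale when stopped at any $T_n$.

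Between jumps $V$ is continuous and of finite variation, so $dV^+=1_{\{V>0\}}\,dV$. Hence, between jumps,
\[
dX_t=c_tX_t\Big[a_t+\beta_tV_t^+-1_{\{V_t>0\}}\big(F_t+\phi_t(W_t)\big)\Big]\,dA_t .
\]
We may ignore the $dA$-null set where $V_t\ne V_{t-}$. If $V_t\le0$, then $H_t\ge0$ and the bracket equals $a_t\ge0$. If $V_t>0$, then $H_t\ge e^{c_tW_t}-1$. The function $c\mapsto(e^{cw}-1)/c$ is nondecreasing on $(0,\infty)$ for every real $w$, so in this case
\[
c_t\big(F_t+\phi_t(W_t)-a_t-\beta_tV_t\big)\le\frac{c_t}\kappa\,\phi_t\big(e^{\kappa W_t}-1\big)\le\phi_t\big(e^{c_tW_t}-1\big)\le\phi_t(H_t).
\]
In both cases $dX_t\ge-\phi_t(\tilde H_t)\,dA_t$ between jumps. Therefore $X-\tilde H\star q$ is nondecreasing on $[\sigma,\tau]$.

For a stopping time $\rho\in[\sigma,\tau]$ it follows that $X_\rho\le\E[X_{(T_n\vee\rho)\wedge\tau}\,|\,\mathcal F_\rho]$. Dominated convergence gives $X_\rho\le\E[X_\tau\,|\,\mathcal F_\rho]$. Take $\rho=(t\vee\sigma)\wedge\tau$ for rational $t$ and use right-continuity to conclude.
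\end{proof}

\section{Proofs in Section \ref{s4}}\label{appB}

\begin{proof}[Proof of Lemma \ref{skorokhod}]
Since $A$ is continuous, $y$ has a.s. no jump at any fixed time. By dominated convergence, $m(t,x)=\E[\ell(t,y_t+x)]$ is continuous in $(t,x)$. It is strictly increasing in $x$, and for each $t$ it is positive for large $x$.

Let $l_t=L_t(y_t)$. Then $m(t,x)>0$ for $x>l_t$, and $m(t,x)<0$ for $0\le x<l_t$. It follows that $l$ is continuous and that $m(t,l_t)=0$ whenever $l_t>0$. Also $l_T=0$ by (H4). With $k=K_T-K$, the second line of \eqref{MR} reads
\[
k_t\ge l_t\ \text{ for all }t,\qquad\int_0^Tm(t,k_{t-})\,dK_t=0 .
\]
The function $\bar k_t=\sup_{s\ge t}l_s$ is continuous and nonincreasing, and $\bar k_T=0$. The measure $-d\bar k$ is carried by $\{t:\bar k_t=l_t>0\}$. So $K=\bar k_0-\bar k$ satisfies both conditions.

Conversely, let $K\in\mathcal A_D$ satisfy them. Since $k$ is nonincreasing, $k\ge\bar k$. Also $m(s,k_{s-})\ge0$ for all $s$, so $m(s,k_{s-})=0$ for $dK$-a.e. $s$. Suppose that $k_t>\bar k_t$ for some $t$. As $k_T=0\le\bar k_t$, the set $\{s\in(t,T]:k_{s-}>\bar k_t\}$ has $dK$-measure at least $k_t-\bar k_t>0$. On this set $k_{s-}>l_s$, so $m(s,k_{s-})>0$, a contradiction. Hence $k=\bar k$.
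\end{proof}

\begin{thebibliography}{99}

\bibitem{BBP} G. Barles, R. Buckdahn and \'E. Pardoux. Backward stochastic differential equations and integral-partial differential equations. \emph{Stochastics Stochastics Rep.}, 60:57--83, 1997.

\bibitem{BE} P. Barrieu and N. El Karoui. Monotone stability of quadratic semimartingales with applications to unbounded general quadratic BSDEs. \emph{Ann. Probab.}, 41(3B):1831--1863, 2013.

\bibitem{Be} D. Becherer. Bounded solutions to backward SDEs with jumps for utility optimization and indifference hedging. \emph{Ann. Appl. Probab.}, 16(4):2027--2054, 2006.

\bibitem{BEH} P. Briand, R. Elie and Y. Hu. BSDEs with mean reflection. \emph{Ann. Appl. Probab.}, 28(1):482--510, 2018.

\bibitem{BH06} P. Briand and Y. Hu. BSDE with quadratic growth and unbounded terminal value. \emph{Probab. Theory Related Fields}, 136(4):604--618, 2006.

\bibitem{BH08} P. Briand and Y. Hu. Quadratic BSDEs with convex generators and unbounded terminal conditions. \emph{Probab. Theory Related Fields}, 141:543--567, 2008.

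\bibitem{CF} F. Confortola and M. Fuhrman. Backward stochastic differential equations and optimal control of marked point processes. \emph{SIAM J. Control Optim.}, 51(5):3592--3623, 2013.

\bibitem{CFJ} F. Confortola, M. Fuhrman and J. Jacod. Backward stochastic differential equation driven by a marked point process: an elementary approach with an application to optimal control. \emph{Ann. Appl. Probab.}, 26(3):1743--1773, 2016.

\bibitem{DHR11} F. Delbaen, Y. Hu and A. Richou. On the uniqueness of solutions to quadratic BSDEs with convex generators and unbounded terminal conditions. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.}, 47(2):559--574, 2011.

\bibitem{DHR15} F. Delbaen, Y. Hu and A. Richou. On the uniqueness of solutions to quadratic BSDEs with convex generators and unbounded terminal conditions: the critical case. \emph{Discrete Contin. Dyn. Syst.}, 35(11):5273--5283, 2015.

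\bibitem{DM} C. Dellacherie and P.-A. Meyer. \emph{Probabilities and Potential B}. North-Holland, 1982.

\bibitem{EMN} N. El Karoui, A. Matoussi and A. Ngoupeyou. Quadratic exponential semimartingales and application to BSDEs with jumps. arXiv:1603.06191, 2016.

\bibitem{FHT20} S. Fan, Y. Hu and S. Tang. On the uniqueness of solutions to quadratic BSDEs with non-convex generators and unbounded terminal conditions. \emph{C. R. Math. Acad. Sci. Paris}, 358(2):227--235, 2020.

\bibitem{FHT23} S. Fan, Y. Hu and S. Tang. 1D nonlinear backward stochastic differential equations: a unified theory and applications. arXiv:2309.06233, 2023.

\bibitem{FT} M. Fujii and A. Takahashi. Quadratic-exponential growth BSDEs with jumps and their Malliavin's differentiability. \emph{Stochastic Process. Appl.}, 128(6):2083--2130, 2018.

\bibitem{GLX} Z. Gu, Y. Lin and K. Xu. Exponential growth BSDE driven by a marked point process. arXiv:2310.14728, version dated April 17, 2024.

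\bibitem{HHLLW} H. Hibon, Y. Hu, Y. Lin, P. Luo and F. Wang. Quadratic BSDEs with mean reflection. \emph{Math. Control Relat. Fields}, 8:721--738, 2018.

\bibitem{HMW} Y. Hu, R. Moreau and F. Wang. General mean reflected BSDEs. arXiv:2211.01187, 2022.

\bibitem{Ja} J. Jacod. Multivariate point processes: predictable projection, Radon--Nikodym derivatives, representation of martingales. \emph{Z. Wahrsch. Verw. Gebiete}, 31:235--253, 1975.

\bibitem{JLS} W. Jiang, J. Li and Y. Shen. Mean-field BSDEs with jumps under quadratic-exponential growth. arXiv:2611.13051, 2026.

\bibitem{KMT} S. Kaaka\"i, A. Matoussi and A. Tamtalini. Utility maximization problem with uncertainty and a jump setting. arXiv:2210.07640, 2022.

\bibitem{KPZ} N. Kazi-Tani, D. Possama\"i and C. Zhou. Quadratic BSDEs with jumps: a fixed-point approach. \emph{Electron. J. Probab.}, 20(66):1--28, 2015.

\bibitem{Ko} M. Kobylanski. Backward stochastic differential equations and partial differential equations with quadratic growth. \emph{Ann. Probab.}, 28(2):558--602, 2000.

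\bibitem{MS} A. Matoussi and R. Salhi. Exponential quadratic BSDEs with infinite activity jumps. arXiv:1904.08666, 2019.

\bibitem{Mo} M.-A. Morlais. A new existence result for quadratic BSDEs with jumps with application to the utility maximization problem. \emph{Stochastic Process. Appl.}, 120(10):1966--1995, 2010.

\bibitem{PP} \'E. Pardoux and S. Peng. Adapted solution of a backward stochastic differential equation. \emph{Systems Control Lett.}, 14(1):55--61, 1990.

\bibitem{TL} S. Tang and X. Li. Necessary conditions for optimal control of stochastic systems with random jumps. \emph{SIAM J. Control Optim.}, 32(5):1447--1475, 1994.

\bibitem{WZF} Y. Wang, Y. Zhang and S. Fan. On the uniqueness of solutions to quadratic BSDEs with non-convex generators and unbounded terminal conditions: the certain exponential moment case. arXiv:2409.13463, 2024.

\end{thebibliography}
\end{document}
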